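\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmtwo}{Theorem 2$'$}
\newtheorem*{thmthree}{Theorem 3$'$}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{(#1).}}

\title{On Integers Represented by Only Part of a Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For negative discriminants with $|D|<(\log X)^{\log 2-\delta}$, Bourgain and Fuchs bounded the number of squarefree integers up to $X$, and of squarefree shifted primes, that are represented by only part of a genus of binary quadratic forms. We give a short proof of both bounds. It rests on one inequality for random subset sums, and it needs neither inverse theorems from additive combinatorics nor the equidistribution of primes among the classes. The proof is effective, gives a larger saving, and does not require the integers to be squarefree.
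\end{abstract}

\maketitle

\section*{\S0. Introduction}

Let $D<0$ be a discriminant, fundamental or not. By a \emph{form} we mean a primitive positive definite form $ax^2+bxy+cy^2$ with integer coefficients and discriminant $D$. Write $\cC$ for the class group and $h=|\cC|$. Call a positive integer $n$ \emph{exceptional} if some genus contains both a form that represents $n$ and a form that does not. Let $\cE$ be the set of exceptional integers.

For fixed $D$, Bernays [Be] showed that a genus represents $\asymp X/\sqrt{\log X}$ integers up to $X$, and that almost none of them are exceptional. The values of a single form whose discriminant grows with $X$ were counted by Blomer [Bl] and by Blomer and Granville [B-G]. Their work suggests how far Bernays' statement should extend. A typical integer up to $X$ represented by the genus has $k\approx\frac12\log\log X$ prime factors, so it is the norm of about $2^k$ ideals. The classes of these ideals can be expected to fill the genus when $2^k$ is well above $h\approx|D|^{1/2}$, that is, when
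\[
|D|<(\log X)^{\log 2-\delta}. \tag{0.1}
\]
Bourgain and Fuchs [B-F] confirmed this by proving the following theorem for squarefree $n$. We keep the numbering of the arXiv version of their paper.

\begin{thmtwo}
For every $\delta>0$ there is $\delta'>0$ such that, for all large $X$ and all $D$ satisfying \textup{(0.1)},
\[
\#\{n\le X:\ n\in\cE\}<\frac{X}{(\log X)^{\frac12+\delta'}}.
\]
\end{thmtwo}

Their proof starts from a translation into subset sums, which we also use. For elements $x_1,\dots,x_k$ of a finite abelian group $G$, put
\[
s(x_1,\dots,x_k)=\Big\{\sum_{i\in I}x_i:\ I\subset\{1,\dots,k\}\Big\}.
\]
Each split prime gives an element of $G=\cC^2$, and a product of distinct split primes is exceptional exactly when the corresponding subset sums fail to cover $G$. In [B-F, Theorem 1], a structure theorem for sets that fail to cover is obtained from the theorems of Balog--Szemer\'edi--Gowers and Kneser. Each resulting structure is then sieved separately, with the help of a uniform prime number theorem for ideal classes. We know of no other proof in the range (0.1).

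Our proof consists of three observations.

\begin{enumerate}
\item[(i)] An exceptional integer stays exceptional when a prime dividing it exactly once is removed. By removing a large prime, we reduce to bounding $\sum 1/n$ over the exceptional $n\le X$. With the weight $1/n$, the prime factors can be treated as independent random variables.
\item[(ii)] For independent random $x_i$, no structure theorem is needed. On average, each new element nearly halves the ratio of uncovered to covered points of $G$, and it does much better once that ratio is small. This is Theorem 1.
\item[(iii)] Step (ii) asks only for a one-sided bound on the Fourier coefficients of the $x_i$. This follows from a crude \emph{upper} bound for $L$-functions to the right of $1$, which comes from counting lattice points in an ellipse. Zero-free regions and Siegel's theorem play no part.
\end{enumerate}

The closest precedent for (ii) is the theorem of Erd\H os and R\'enyi [E-R] that $(1+o(1))\log_2|G|$ uniform random elements usually cover $G$ by their subset sums. We follow their plan of first covering most of $G$ and then the remainder. Erd\H os [E2] applied their theorem to the prime factors of an integer, in order to find divisors in all reduced residue classes. For a related covering problem treated with class group characters, see Green and Soundararajan [G-S]. Removing a large prime factor and then sieving, as in (i), is a standard device found already in [E1]; it also occurs in [B-F].

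The same sum of reciprocals gives the second theorem of Bourgain and Fuchs, again without their restriction to squarefree integers.

\begin{thmthree}
For every $\delta>0$ there is $\delta'>0$ such that, for each fixed integer $a\ne0$, all large $X$ and all $D$ satisfying \textup{(0.1)},
\[
\#\{q\text{ prime}:\ q+a\le X,\ q+a\in\cE\}<\frac{X}{(\log X)^{\frac32+\delta'}}.
\]
\end{thmthree}

One must exclude $a=0$, since every split prime is exceptional when $|\cC^2|\ge3$. The use of Theorem 3$'$ is to carry lower bounds for a genus, such as those of Iwaniec [Iw], over to a single form. For this application we refer to [B-F] and to [FHRSS], where a variant of the theorem is obtained by the method of [B-F].

Theorems 2 and 3 below give both results with $\delta'=\kappa^2/5$, where $\kappa=\delta/\log2$. The saving in Theorems 2 and 3 of [B-F] is at most $\kappa^2/20$. No result of [B-F] is used. Besides the classical theory of forms and the estimates of Chebyshev and Mertens, we quote only Rankin's bound (6.1) for smooth numbers and, for shifted primes, Brun's upper bound (7.1). All constants are effective.

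\section*{\S1. A result on random subset sums}

In this section we bound the probability that $k$ random elements fail to cover a group.

\step{1} Let $G$ be a finite abelian group and $0<\lambda<1$. Let $x_1,x_2,\dots$ be independent random elements of $G$ such that
\[
\Re\E\,\psi(x_j)\le\lambda\quad\text{for all $j$ and all characters $\psi\ne1$ of $G$}. \tag{1.1}
\]
Put $S_j=s(x_1,\dots,x_j)$, so that $S_0=\{0\}$ and $S_{j+1}=S_j\cup(S_j+x_{j+1})$. We follow the nonincreasing sequence
\[
u_j=\frac{|G\setminus S_j|}{|S_j|}.
\]

\begin{lemma}
For all $j\ge0$,
\[
\E[u_{j+1}\mid x_1,\dots,x_j]\le\big(\lambda+\min(\tfrac12,u_j)\big)\,u_j.
\]
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_j$. Let $\alpha$ and $\alpha'$ be the densities of $S_j$ and $S_{j+1}$ in $G$, and put $c_\psi=|G|^{-1}\sum_{z\in S_j}\psi(z)$. Parseval's identity gives $\sum_{\psi\ne1}|c_\psi|^2=\alpha(1-\alpha)$ and
\[
\alpha'-\alpha=\alpha-\frac{|S_j\cap(S_j+x_{j+1})|}{|G|}
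=\sum_{\psi\ne1}|c_\psi|^2\big(1-\Re\psi(x_{j+1})\big).
\]
So $\E[\alpha'-\alpha]\ge(1-\lambda)\alpha(1-\alpha)$ by (1.1). (This is the usual spectral bound for expansion, cf.\ [A-M].) Since $\alpha'\le\min(2\alpha,1)$, we have
\[
u_j-u_{j+1}=\frac{\alpha'-\alpha}{\alpha\alpha'}\ge\max(\tfrac12,\alpha)\,\frac{\alpha'-\alpha}{\alpha^2}.
\]
Take expectations and recall that $u_j=(1-\alpha)/\alpha$. This gives
\[
\E\,u_{j+1}\le\big(1-(1-\lambda)\max(\tfrac12,\alpha)\big)u_j
\le\big(\lambda+\min(\tfrac12,1-\alpha)\big)u_j,
\]
and $1-\alpha\le u_j$.
\end{proof}

\step{2} Write $k=i+j$ with $i,j\ge0$. Since $u_0<|G|$, Lemma 1 applied to the first $i$ steps gives
\[
\E\,u_i\le|G|\,(\tfrac12+\lambda)^i.
\]
On the event $u_i\le\lambda$, the factor in Lemma 1 is at most $2\lambda$ at every later step. Hence
\[
\E\big[u_k\mathbf 1_{\{u_i\le\lambda\}}\big]\le(2\lambda)^j.
\]
If $S_k\ne G$, then $u_k\ge1/|G|$. Two applications of Markov's inequality now show that
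\[
\begin{aligned}
\Prob(S_k\ne G)&\le\Prob(u_i>\lambda)+\Prob\big(u_i\le\lambda,\ u_k\ge1/|G|\big)\\
&\le|G|\Big(\lambda^{-1}(\tfrac12+\lambda)^i+(2\lambda)^j\Big).
\end{aligned}\tag{2.1}
\]
Given $0<\ve<1$, choose $\lambda$ so small that $1+2\lambda\le2^{\ve/2}$ and $2\lambda\le2^{-2/\ve}$, and take $j=\lceil\ve k/2\rceil$. Then $(\frac12+\lambda)^i\le2\cdot2^{-(1-\ve)k}$ and $(2\lambda)^j\le2^{-k}$. Inserting these bounds in (2.1), we obtain

\begin{theorem}
For every $0<\ve<1$ there is $\lambda=\lambda(\ve)>0$ with the following property. If $x_1,x_2,\dots$ are independent random elements of a finite abelian group $G$ and satisfy \textup{(1.1)}, then for all $k\ge0$
\[
\Prob\big(s(x_1,\dots,x_k)\ne G\big)\ll_\ve|G|\,2^{-(1-\ve)k}.
\]
\end{theorem}

\section*{\S2. Application to the classes of a genus}

\step{3} We recall the classical facts about forms that we need; see [C, \S\S3 and 7]. The genera are the cosets of $G=\cC^2$ in $\cC$. The group $\cC$ is also the class group of invertible ideals of the quadratic order $\cO$ of discriminant $D$. The number of representations of $n$ by a form of the class $C$ is $|\cO^\times|$ times the number of ideals of norm $n$ in $C$. Ideals of norm prime to $D$ are invertible and factor uniquely into prime ideals. If $(\frac Dp)=-1$, then $p\cO$ is prime. If $(\frac Dp)=1$, then $p$ splits into two prime ideals of norm $p$, whose classes we call $C_p$ and $C_p^{-1}$. We also use the standard upper bound $h\ll|D|^{1/2}\log|D|$.

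Let $R(n)\subset\cC$ be the set of classes that represent $n$. Then
\[
R(mn)=R(m)R(n)\quad\text{if }(m,n)=1.
\]
Indeed, norms of invertible ideals multiply. Conversely, by the Chinese remainder theorem, an invertible ideal $\fa$ of norm $mn$ is the product of $\fa+m\cO$ and $\fa+n\cO$. These have norms $m$ and $n$, and are invertible because $\fa$ is.

An integer $n$ is non-exceptional exactly when $R(n)$ is a union, possibly empty, of cosets of $G$. The product of such a union with any subset of $\cC$ is again such a union. Therefore
\[
mn\in\cE\ \text{ and }\ (m,n)=1\quad\Longrightarrow\quad m\in\cE. \tag{3.1}
\]
For distinct split primes $p_1,\dots,p_k$ we have, with $s(\cdot)$ written multiplicatively,
\[
R(p_1\cdots p_k)=\prod_{i=1}^k\{C_{p_i}^{-1},C_{p_i}\}
=(C_{p_1}\cdots C_{p_k})^{-1}\,s(C_{p_1}^2,\dots,C_{p_k}^2).
\]
Thus, as in [B-F, (5.1)],
\[
p_1\cdots p_k\in\cE\quad\Longleftrightarrow\quad s(C_{p_1}^2,\dots,C_{p_k}^2)\ne G. \tag{3.2}
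\]

\step{4} Let $X\ge3$, let $\cP$ be the set of split primes $p\le X$, and put $M=\sum_{p\in\cP}1/p$. The next lemma will supply the hypothesis (1.1). The argument is a standard one.

\begin{lemma}
With absolute implied constants, every character $\chi\ne1$ of $\cC$ satisfies
\[
\sum_{p\in\cP}\frac{\Re\chi(C_p)}p\le\log\log|D|+O(1). \tag{4.1}
\]
Moreover,
\[
M\le\tfrac12\log\log X+\log\log|D|+O(1). \tag{4.2}
\]
\end{lemma}

\begin{proof}
Let $r(n)=\sum_{N\fa=n}\chi(\fa)$ if $(n,D)=1$, and $r(n)=0$ otherwise. We claim that for $t\ge1$
\[
\sum_{n\le t}r(n)\ll\min\big(t\log2t,\ |D|^3\sqrt t\,\big). \tag{4.3}
\]
The first bound holds because $|r(n)|$ is at most the number of divisors of $n$.

For the second, let $f$ be a reduced form. Then $f(x,y)\ge\frac12(x^2+y^2)$, so the ellipse $f\le t$ has perimeter $O(\sqrt t)$. Its area is $2\pi t|D|^{-1/2}$. Hence it contains $2\pi t|D|^{-5/2}+O(\sqrt t)$ points from each coset of $D\mathbb Z^2$ in $\mathbb Z^2$. Modulo any prime dividing $D$, the form $f$ is a nonzero constant times the square of a nonzero linear form. So $f$ is prime to $D$ on exactly $|D|\varphi(|D|)$ of these cosets, and
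\[
\#\{(x,y)\in\mathbb Z^2:\ f(x,y)\le t,\ (f(x,y),D)=1\}=c_Dt+O(D^2\sqrt t),
\]
where $c_D$ does not depend on $f$. Multiply by $\chi(f)/|\cO^\times|$ and sum over the $h\ll|D|$ reduced forms. The main terms cancel, which proves (4.3).

Let $\sigma=1+1/\log X$ and $L=\sum_n r(n)n^{-\sigma}$. By (4.3) and partial summation,
\[
L\ll\int_1^{D^6}\frac{\log2t}{t}\,dt+|D|^3\int_{D^6}^\infty\frac{dt}{t^{3/2}}\ll(\log|D|)^2.
\]
On the other hand, $L$ has an Euler product with positive factors, and $|r(p)|\le2$. So the estimates of Chebyshev and Mertens give
\[
\sum_{p\le X}\frac{r(p)}p=\sum_p\frac{r(p)}{p^\sigma}+O(1)=\log L+O(1)\le2\log\log|D|+O(1). \tag{4.4}
\]
This is (4.1), since $r(p)=2\Re\chi(C_p)$ for split $p$ and $r(p)=0$ for all other $p$.

Finally, $n\mapsto(\frac Dn)$ is a nonprincipal character modulo $|D|$, so its partial sums are at most $\min(t,|D|)$ in absolute value. Thus (4.3), and with it (4.4), holds also for $r(n)=(\frac Dn)$. As $2M\le\sum_{p\le X}\big(1+(\frac Dp)\big)/p$, we get (4.2).
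\end{proof}

\step{5} From now on we fix $0<\kappa<1$ and assume that
\[
|D|\le(\log X)^{(1-\kappa)\log2}, \tag{5.1}
\]
with $X$ large in terms of $\kappa$. All estimates are uniform in $D$.

\begin{lemma}
We have
\[
\sum_{n\le X,\ n\in\cE}\frac1n\le(\log X)^{\frac12-0.22\kappa^2}.
\]
\end{lemma}

\begin{proof}
Write an exceptional $n\le X$ as $dm$, where $m$ is the product of the primes $p\nmid D$ that divide $n$ exactly once. By (3.1), $m\in\cE$. In particular $R(m)$ is nonempty, so all prime factors of $m$ lie in $\cP$. The cofactor $d$ is a divisor of $D$ times a squarefull number, and the reciprocals of all such $d$ have sum $\ll\log|D|\le\log\log X$. It therefore suffices to prove that
\[
T\le(\log X)^{\frac12-0.222\kappa^2+o(1)}, \tag{5.2}
\]
where $T$ is the sum of $1/m$ over all $m\in\cE$ that are products of distinct primes of $\cP$.

If $M\le\frac14\log\log X$, then (5.2) follows from the trivial bound $T\le e^M$. Assume that $M>\frac14\log\log X$. Draw primes $p_1,p_2,\dots$ independently from $\cP$, giving $p$ the probability $1/(Mp)$, and put $x_i=C_{p_i}^2\in G$. If $\psi\ne1$ is a character of $G=\cC^2$, then $C\mapsto\psi(C^2)$ is a nontrivial character of $\cC$. So by (4.1) and (5.1),
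\[
\Re\E\,\psi(x_i)\le\frac{\log\log|D|+O(1)}{M}=o(1).
\]
Hence Theorem 1 applies with $\ve=\kappa/100$. Since the probability $P_k$ that $s(x_1,\dots,x_k)\ne G$ is at most $1$, we get
\[
P_k\le P_k^{\,\kappa}\ll_\kappa h^\kappa\,2^{-(1-\ve)\kappa k}.
\]
A product $m$ of $k$ distinct primes of $\cP$ equals $p_1\cdots p_k$ with probability $k!/(M^km)$. By (3.2), it follows that
\[
T\le\sum_{k\ge0}\frac{M^k}{k!}P_k\ll_\kappa h^\kappa\exp\big(2^{-(1-\ve)\kappa}M\big).
\]
Put $\tau=\kappa\log2$. By (4.2), (5.1) and the bound for $h$, the right side is at most $(\log X)^{\theta/2+o(1)}$, where
\[
\theta=(1-\kappa)\tau+e^{-(1-\ve)\tau}\le1-(\kappa-\ve)\tau+\tfrac12\tau^2.
\]
Here we used $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Since $0.99\log2-\frac12(\log2)^2>0.444$, we have $\theta\le1-0.444\kappa^2$, and (5.2) follows.
\end{proof}

\step{6} It remains to pass from reciprocals to a count. We use Rankin's bound in the form [T, Theorem III.5.1]: for $X\ge y\ge2$,
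\[
\#\{n\le X:\ n\text{ has no prime factor}>y\}\ll X\exp\Big(-\frac{\log X}{2\log y}\Big). \tag{6.1}
\]
Take $y=X^{1/(4\log\log X)}$, so that the right side is $X/(\log X)^2$. Only $O(X/y)$ integers up to $X$ are divisible by the square of a prime $p>y$. So by (3.1), all but $O(X/(\log X)^2)$ of the exceptional $n\le X$ can be written as
\[
n=mp,\qquad m\in\cE,\qquad p\text{ prime},\quad y<p\le X/m. \tag{6.2}
\]
For each $m$, Chebyshev's estimate bounds the number of such $p$ by
\[
O\Big(\frac{X}{m\log y}\Big)=O\Big(\frac{X\log\log X}{m\log X}\Big).
\]
Summing over $m$ with Lemma 3, we find that the number of exceptional $n\le X$ is
\[
\ll\frac{X\log\log X}{(\log X)^{\frac12+0.22\kappa^2}}+\frac X{(\log X)^2}.
\]
As $0.22>1/5$, this proves

\begin{theorem}
Let $0<\kappa<1$ and $X\ge X_0(\kappa)$. For every negative discriminant $D$ with $|D|\le(\log X)^{(1-\kappa)\log2}$,
\[
\#\{n\le X:\ n\in\cE\}<\frac X{(\log X)^{\frac12+\frac{\kappa^2}5}}.
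\]
\end{theorem}

Theorem 2$'$ is the case $\kappa=\delta/\log2$. (If $\delta\ge\log2$, no discriminant satisfies (0.1).)

\section*{\S3. The case of shifted primes}

\step{7} We keep the assumption (5.1), and let $0<|a|\le X$. The only change is in the count of the primes $p$ in (6.2). Brun's upper bound sieve [H-R, Chapter 2], applied to the polynomial $x(mx-a)$, gives
\[
\#\{p\le Y:\ p\text{ and }mp-a\text{ are prime}\}\ll\frac{m|a|}{\varphi(m|a|)}\cdot\frac Y{(\log Y)^2} \tag{7.1}
\]
for all integers $m\ge1$, $a\ne0$ and all $Y\ge2$, with an absolute implied constant. (If $(m,a)>1$ or $ma$ is odd, the left side is at most $2$.)

Suppose that $n=q+a$, with $q$ prime, has the form (6.2). Then $mp-a$ is prime. Apply (7.1) with $Y=X/m>y$, noting that $m|a|/\varphi(m|a|)\ll\log\log X$. For each $m$, the number of possible $p$ is
\[
\ll\frac{X\log\log X}{m(\log y)^2}\ll\frac{X(\log\log X)^3}{m(\log X)^2}.
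\]
Sum over $m$ with Lemma 3, and add the exceptional integers that do not have the form (6.2). The number of exceptional $q+a\le X$ is then
\[
\ll\frac{X(\log\log X)^3}{(\log X)^{\frac32+0.22\kappa^2}}+\frac X{(\log X)^2}.
\]
We have proved the following uniform version of Theorem 3$'$.

\begin{theorem}
Let $0<\kappa<1$ and $X\ge X_0(\kappa)$. For every negative discriminant $D$ with $|D|\le(\log X)^{(1-\kappa)\log2}$ and every integer $a$ with $0<|a|\le X$,
\[
\#\{q\text{ prime}:\ q+a\le X,\ q+a\in\cE\}<\frac X{(\log X)^{\frac32+\frac{\kappa^2}5}}.
\]
\end{theorem}

\end{document}
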